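\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Remark}{Remark}

\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{{\rm F}}
\newcommand{\SVD}{{\rm SVD}}
\newcommand{\rank}{{\rm rank}}

\begin{document}

\title{Tensor SVD: A Short Proof of Optimality for\\ Higher Order Orthogonal Iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we give a short proof of the theorem of Zhang and Xia that higher order orthogonal iteration attains the minimax rates in tensor SVD once the signal-to-noise ratio is a large multiple of $p^{3/4}$. The initialization and the updates are both analyzed by expanding the square in the Eckart--Young--Mirsky inequality. The proof needs no singular subspace perturbation theorem and no contraction argument. It covers the full range of ranks in the original theorem and gives a little more: two iterations suffice in place of logarithmically many, and no upper bound on the size of the signal is required.
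\end{abstract}

\section{Introduction}

Recovering a low-rank tensor from a noisy copy is a basic task in the analysis of multiway data. In the tensor SVD model of Zhang and Xia \cite{zx}, one observes
\begin{equation}\label{eq:model}
\Y=\X+\Z\in\RR^{p_1\times p_2\times p_3},
\end{equation}
where the fixed signal $\X$ has Tucker rank $(r_1,r_2,r_3)$ and the entries of $\Z$ are independent $N(0,\sigma^2)$. The targets are $\X$ and its singular subspaces $U_1,U_2,U_3$. The standard method is the higher order orthogonal iteration (HOOI), started from the higher order SVD (HOSVD); see De Lathauwer, De Moor, and Vandewalle \cite{hosvd,hooi}.

Let $p=\min_k p_k$ and let $\lambda$ be the least nonzero singular value among the matricizations of $\X$. The main theorem of \cite{zx}, their Theorem 1, concerns comparable dimensions and ranks up to order $p^{1/2}$. It shows that, for $\lambda/\sigma\geq Cp^{3/4}$, HOOI estimates the subspaces and the tensor at rates matching their minimax lower bound. Their proof imports the unilateral perturbation analysis of Cai and Zhang \cite{cz} for the initialization. It then combines a block decomposition of the noise with Wedin's theorem \cite{wedin} to obtain a contraction, runs the contraction for logarithmically many iterations, and treats the error in $\X$ by a further argument.

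Our proof rests on two observations.
\begin{enumerate}
\item The part of the signal missed by a truncated SVD is controlled by the {\bf spread} of the squared singular values of the noise, together with the noise along the row space of the signal. For a $p$-by-$p^2$ Gaussian matrix these squared singular values have size $p^2$ but spread only $p^{3/2}$. This gives the threshold $p^{3/4}$ in a few lines, whatever the condition number of $\X$.
\item The analysis should {\bf change norms} between iterations. One update turns a small constant error in spectral norm into a small constant error in Frobenius norm. The next turns the latter into the optimal error in spectral norm. Both facts come from one identity, and there is no recursion to solve.
\end{enumerate}

Several later papers revisit the theorem. The closest is that of Luo, Raskutti, Yuan, and Zhang \cite{lryz}, which contains the shortest earlier derivation that we know. They deduce the denoising bounds from a general blockwise perturbation theorem for HOOI. That theorem takes a good initialization as input and reaches the subspace bound through linear convergence. They also show that one iteration suffices for estimating $\X$. This conclusion, and the noise quantity $\xi$ used below, are due to them. Kumar et al.\ \cite{kumar} bound the tensor error of a one-step method for approximately low-rank signals, under a signal condition that is stronger when the ranks grow. Lebeau, Chatelain, and Couillet \cite{lcc} show that one iteration suffices asymptotically for fixed ranks, and Tang, Chhor, Klopp, and Zhang \cite{tckz} obtain the optimal rate in one or two iterations for rank one.

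We also use known ideas. Measuring a subspace by the signal it misses appears in \cite[Lemma 6]{zx} and is developed by Luo, Han, and Zhang \cite{lhz}. Related analyses of spectral methods for tensors, which avoid singular value gaps or subspace perturbation bounds, appear in \cite{hlwz,tong}. The spectral norm of the noise tensor is used to study power iterations in \cite{xyz}, and our covering argument is the usual one, as in \cite{ts} and \cite[Lemma 5]{zx}. Our contribution is the route through the two observations above. We have not found the resulting two-iteration spectral bound for growing ranks in the literature. No result of the papers just discussed is used in the proof.

Section \ref{sec:method} fixes notation and recalls the algorithm. Section \ref{sec:theory} states the theorem, and Section \ref{sec:discuss} discusses by-products. The theorem is proved in Section \ref{sec:proof} from two lemmas, whose proofs are in the Appendix.

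\section{Tensor SVD: Methodology}\label{sec:method}

\subsection{Notation, Preliminaries, and Tensor Algebra}

We write $\|\cdot\|$ for the Euclidean norm of a vector and the spectral norm of a matrix, $\|\cdot\|_\F$ for the Frobenius norm, and $\|\cdot\|_q$ for the Schatten $q$-norm. Let $\OO_{m,r}$ be the set of $m$-by-$r$ matrices with orthonormal columns. For $V\in\OO_{m,r}$, put $P_V=VV^\top$ and $P_V^\perp=I-P_V$. The sines of the principal angles between $V,U\in\OO_{m,r}$ are the singular values of $P_V^\perp U$. They form the diagonal matrix $\sin\Theta(V,U)$, and (see \cite[Section I.5]{ss})
\begin{equation}\label{eq:proj}
\|P_V-P_U\|=\|\sin\Theta(V,U)\|,\qquad \|P_V-P_U\|_\F=\sqrt2\,\|\sin\Theta(V,U)\|_\F.
\end{equation}
Let $\SVD_r(M)$ consist of $r$ leading left singular vectors of $M$. The Eckart--Young--Mirsky theorem says that, for $V=\SVD_r(M)$ and $\rank(A)\leq r$,
\begin{equation}\label{eq:eym}
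\|P_V^\perp M\|\leq\|M-A\|,\qquad \|P_V^\perp M\|_\F\leq\|M-A\|_\F.
\end{equation}

Mode indices are taken modulo 3. For a tensor $\T\in\RR^{p_1\times p_2\times p_3}$, let $T_k\in\RR^{p_k\times p_{k+1}p_{k+2}}$ be its mode-$k$ matricization; thus $X_k,Y_k,Z_k$ are the matricizations of $\X,\Y,\Z$. The product $\T\times_kA$ is the tensor whose mode-$k$ matricization is $AT_k$. For $u\in\RR^{p_1}$, let $\T(u)=\sum_iu_i\T_{[i,:,:]}\in\RR^{p_2\times p_3}$. With $\otimes$ the Kronecker product,
\begin{equation}\label{eq:slice}
\|u^\top T_1(V_2\otimes V_3)\|=\|V_2^\top\T(u)V_3\|_\F .
\end{equation}
For $V=(V_1,V_2,V_3)$ with $V_k\in\OO_{p_k,r_k}$, the map $\cP_V\T=\T\times_1P_{V_1}\times_2P_{V_2}\times_3P_{V_3}$ is an orthogonal projection. Applying its three factors one at a time and telescoping gives
\begin{equation}\label{eq:tele}
\|\T-\cP_V\T\|_\F\leq\sum_{k=1}^3\|P_{V_k}^\perp T_k\|_\F.
\end{equation}

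In model \eqref{eq:model}, $r_k=\rank(X_k)$, $U_k=\SVD_{r_k}(X_k)$, and $\lambda=\min_k\sigma_{r_k}(X_k)$. In particular $\cP_U\X=\X$. If $X_k=U_k\Sigma R^\top$ is the compact SVD, then $U_k=X_kR\Sigma^{-1}$. Hence, for every $V_k\in\OO_{p_k,r_k}$,
\begin{equation}\label{eq:angle}
\lambda\|\sin\Theta(V_k,U_k)\|\leq\|P_{V_k}^\perp X_k\|,\qquad
\lambda\|\sin\Theta(V_k,U_k)\|_\F\leq\|P_{V_k}^\perp X_k\|_\F.
\end{equation}

\subsection{Higher Order Orthogonal Iteration}

We study the same iterates as \cite[Algorithm 1]{zx}.
\begin{enumerate}[leftmargin=4em]
\item[Step 1] (Initialization) Set $\hat U_k^{(0)}=\SVD_{r_k}(Y_k)$ for $k=1,2,3$.
\item[Step 2] (Iteration) For $t=1,2,\ldots$, make the three updates
\begin{align*}
\hat U_1^{(t)}&=\SVD_{r_1}\big(Y_1(\hat U_2^{(t-1)}\otimes\hat U_3^{(t-1)})\big),\\
\hat U_2^{(t)}&=\SVD_{r_2}\big(Y_2(\hat U_3^{(t-1)}\otimes\hat U_1^{(t)})\big),\\
\hat U_3^{(t)}&=\SVD_{r_3}\big(Y_3(\hat U_1^{(t)}\otimes\hat U_2^{(t)})\big).
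\end{align*}
\item[Step 3] (Projection) After $t$ iterations, estimate $\X$ by $\hat\X^{(t)}=\cP_{\hat U^{(t)}}\Y$.
\end{enumerate}

\section{Statistical Guarantee in the Strong SNR Case}\label{sec:theory}

\begin{Theorem}[Upper Bound for HOOI]\label{th:main}
Let $p=\min\{p_1,p_2,p_3\}$, and assume $p_k\leq C_0p$ and $r_k\leq C_0p^{1/2}$ for $k=1,2,3$. There are constants $C_{gap},C$, depending only on $C_0$, such that $\lambda/\sigma\geq C_{gap}p^{3/4}$ implies
\begin{align}
\EE\sup_{t\geq2}\,r_k^{-1/q}\big\|\sin\Theta(\hat U_k^{(t)},U_k)\big\|_q&\leq C\frac{\sqrt{p_k}}{\lambda/\sigma},\qquad k=1,2,3,\quad 1\leq q\leq\infty,\label{eq:mainU}\\
\EE\sup_{t\geq1}\big\|\hat\X^{(t)}-\X\big\|_\F^2&\leq C\sigma^2(p_1r_1+p_2r_2+p_3r_3),\label{eq:mainX}\\
\EE\sup_{t\geq1}\frac{\|\hat\X^{(t)}-\X\|_\F^2}{\|\X\|_\F^2}&\leq C\min\Big\{\frac{p_1+p_2+p_3}{\lambda^2/\sigma^2},\,1\Big\}.\label{eq:mainR}
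\end{align}
\end{Theorem}

\begin{Remark}
Theorem 1 of \cite{zx} gives these three bounds for the iteration run up to $t_{\max}=C\max\{\log(p/\lambda),1\}$, under the additional assumption $\|\X\|_\F\leq C_0\sigma e^{c_0p}$. It follows from Theorem \ref{th:main} on taking $C\geq2$. Because the suprema are inside the expectations, one may also use any data-dependent stopping rule, such as a tolerance on the increment, provided for \eqref{eq:mainU} that two iterations are completed.
\end{Remark}

\begin{Remark}
For the initialization we prove only an error bound of order $\sigma p^{3/4}/\lambda$. This is weaker than the HOSVD rate that \cite{zx} takes from \cite{cz}. Nothing is lost, since we need only that the initial error is at most $1/4$.
\end{Remark}

\section{Discussions}\label{sec:discuss}

Steps 1--3 of the proof are deterministic. They apply to any perturbation $\Z$, and to any dimensions and ranks, for which condition \eqref{eq:gap} holds. They do not decide whether \eqref{eq:mainU} already holds at $t=1$ when the ranks are of order $p^{1/2}$.

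The covering bound \eqref{eq:net} also handles the high-likelihood estimators of \cite[Theorem 2]{zx}, by the usual least squares argument. Let $\sigma=1$, suppose $\|\Y-\cP_V\Y\|_\F\leq\|\Y-\cP_U\Y\|_\F$, and put $\bH=\cP_V\Y-\X$. Then $\|\Z-\bH\|_\F\leq\|\Z\|_\F$, that is, $\|\bH\|_\F^2\leq2\langle\Z,\bH\rangle$. The Tucker rank of $\bH$ is at most $s=(2r_1,2r_2,2r_3)$, so $\|\bH\|_\F\leq2\min\{\xi_s,\|\Z\|_\F\}$, with $\xi_s$ as in \eqref{eq:net}. Under the dimension and rank conditions of Theorem \ref{th:main}, \eqref{eq:net} and the calculation in \eqref{eq:tail} give $\EE\|\bH\|_\F^2\leq C\sum_kp_kr_k$. The subspace bound follows, since $\lambda\|\sin\Theta(V_k,U_k)\|_\F\leq\|\bH\|_\F$ by \eqref{eq:angle}. We do not revisit the statistical and computational lower bounds of \cite{zx}.

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

Rescale so that $\sigma=1$, and put $d=p_1r_1+p_2r_2+p_3r_3$. Constants $C$ depend only on $C_0$. For $E\in\RR^{m\times n}$, define
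\[
\Delta(E)=\max_{\|u\|=1}\|u^\top E\|^2-\min_{\|u\|=1}\|u^\top E\|^2,\qquad
\|E\|_{(r)}=\max_{W\in\OO_{m,r}}\|W^\top E\|_\F.
\]

\begin{Lemma}[Signal Missed by a Truncated SVD]\label{lm:svd}
Let $\rank(A)\leq r$ and $V=\SVD_r(A+E)$. Let $\Pi$ be an orthogonal projection with $A\Pi=A$. Then
\begin{equation}\label{eq:spread}
\|P_V^\perp A\|\leq2\|E\Pi\|+\sqrt{\Delta(E)}.
\end{equation}
Moreover,
\begin{equation}\label{eq:three}
\|P_V^\perp A\|\leq3\|E\|,\qquad \|P_V^\perp A\|_\F\leq3\|E\|_{(r)}.
\end{equation}
\end{Lemma}

The noise enters through four numbers:
\begin{align*}
\eta&=\max_k\|Z_k(U_{k+1}\otimes U_{k+2})\|, & \Delta&=\max_k\Delta(Z_k),\\
\zeta&=\max_{\|u\|=\|v\|=\|w\|=1}\sum_{i,j,l}Z_{ijl}u_iv_jw_l, & \xi&=\max_{V_k\in\OO_{p_k,r_k}}\|\cP_V\Z\|_\F.
\end{align*}

\begin{Lemma}[Size of the Noise]\label{lm:noise}
Under the dimension and rank conditions of Theorem \ref{th:main}, there is an event $\cG$ with $\PP(\cG^c)\leq14e^{-p}$ on which
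\[
\eta\leq C\sqrt p,\qquad \Delta\leq Cp^{3/2},\qquad \zeta\leq C\sqrt p,\qquad \xi\leq C\sqrt d.
\]
\end{Lemma}

Since $d\leq3C_0^2p^{3/2}$, we can choose $C_{gap}\geq\sqrt{3C_0}$ so large that, on $\cG$,
\begin{equation}\label{eq:gap}
\lambda\geq4\max\big\{2\eta+\sqrt\Delta,\ 6\xi\big\}.
\end{equation}
Steps 1--3 assume \eqref{eq:gap}.

\begin{enumerate}[leftmargin=*]
\item \emph{Initialization.} Apply \eqref{eq:spread} with $A=X_k$, $E=Z_k$, and $\Pi=P_{U_{k+1}\otimes U_{k+2}}$. By \eqref{eq:angle},
\[
\|\sin\Theta(\hat U_k^{(0)},U_k)\|\leq\frac{2\eta+\sqrt\Delta}{\lambda}\leq\frac14,\qquad k=1,2,3.
\]

\item \emph{One update.} By symmetry we consider mode 1. For $j=2,3$, let $V_j\in\OO_{p_j,r_j}$ be such that $D_j=P_{V_j}-P_{U_j}$ satisfies $\|D_j\|\leq1/4$. Let $V_1=\SVD_{r_1}(Y_1(V_2\otimes V_3))$. We claim that
\begin{equation}\label{eq:update}
\|P_{V_1}^\perp X_1\|_\F\leq6\xi,\qquad
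\|P_{V_1}^\perp X_1\|\leq6\eta+6\zeta\big(\|D_2\|_\F+\|D_3\|_\F\big).
\end{equation}
Every $B\in\RR^{p_2\times p_3}$ satisfies the identity
\[
P_{V_2}BP_{V_3}-P_{U_2}BP_{U_3}=D_2BP_{V_3}+P_{U_2}BD_3.
\]
In bounding the right side we may put the Frobenius norm either on $B$ or on the $D_j$. Thus
\begin{equation}\label{eq:two}
\Big|\|V_2^\top BV_3\|_\F-\|U_2^\top BU_3\|_\F\Big|\leq
\min\Big\{\tfrac12\|B\|_\F,\ \big(\|D_2\|_\F+\|D_3\|_\F\big)\|B\|\Big\}.
\end{equation}
Write $A=X_1(V_2\otimes V_3)$ and $E=Z_1(V_2\otimes V_3)$, so that $V_1=\SVD_{r_1}(A+E)$ and $\rank(A)\leq r_1$.

For the signal, take $B=\X(u)$, for which $\|U_2^\top BU_3\|_\F=\|B\|_\F=\|u^\top X_1\|$. The first bound in \eqref{eq:two} and \eqref{eq:slice} give $\|u^\top X_1\|\leq2\|u^\top A\|$ for all $u$. Hence $P_{V_1}^\perp X_1$ is at most twice as large as $P_{V_1}^\perp A$, in both spectral and Frobenius norm. By \eqref{eq:three},
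\[
\|P_{V_1}^\perp X_1\|_\F\leq6\|E\|_{(r_1)}\leq6\xi,\qquad \|P_{V_1}^\perp X_1\|\leq6\|E\|.
\]

For the noise, take $B=\Z(u)$ with $\|u\|=1$, for which $\|U_2^\top BU_3\|_\F\leq\eta$ and $\|B\|\leq\zeta$. The second bound in \eqref{eq:two} gives $\|u^\top E\|\leq\eta+\zeta(\|D_2\|_\F+\|D_3\|_\F)$. Maximizing over $u$ proves \eqref{eq:update}.

\item \emph{Two iterations.} Suppose both inputs of an update have spectral $\sin\Theta$ error at most $1/4$. By \eqref{eq:proj}, \eqref{eq:angle}, and the first bound in \eqref{eq:update}, its output has Frobenius $\sin\Theta$ error at most $6\xi/\lambda\leq1/4$, and so spectral error at most $1/4$ as well. By Step 1 and induction, \eqref{eq:update} therefore applies to every update. With \eqref{eq:tele} we obtain
\begin{equation}\label{eq:goodX}
\|\hat\X^{(t)}-\X\|_\F\leq\|\cP_{\hat U^{(t)}}\Z\|_\F+\|\X-\cP_{\hat U^{(t)}}\X\|_\F\leq19\xi,\qquad t\geq1.
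\end{equation}
For $t\geq2$, both inputs of each update are themselves outputs of updates. By \eqref{eq:proj}, each then has $\|D_j\|_\F\leq\sqrt2/4<1/2$. The second bound in \eqref{eq:update} and \eqref{eq:angle} give
\begin{equation}\label{eq:goodU}
\lambda\|\sin\Theta(\hat U_k^{(t)},U_k)\|\leq6(\eta+\zeta),\qquad t\geq2.
\end{equation}

\item \emph{Expectations.} We first give a crude bound that holds for every $\Z$. Each update maximizes $\|\cP_V\Y\|_\F$ over one factor $V_k$ with the other two fixed, so $\|\Y-\hat\X^{(t)}\|_\F$ does not increase with $t$. At $t=0$ it is at most $3\|\Z\|_\F$, by \eqref{eq:tele} and \eqref{eq:eym}. (These are the familiar monotonicity of HOOI and quasi-optimality of HOSVD.) Also, $P^\perp_{\hat U_k^{(t)}}$ annihilates the mode-$k$ matricization of $\hat\X^{(t)}$. Hence, by \eqref{eq:angle},
\begin{equation}\label{eq:crude}
\lambda\|\sin\Theta(\hat U_k^{(t)},U_k)\|\leq\|\hat\X^{(t)}-\X\|_\F\leq4\|\Z\|_\F,\qquad t\geq0.
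\end{equation}
Since $\EE\|\Z\|_\F^4\leq3(p_1p_2p_3)^2$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:tail}
\EE\|\Z\|_\F^2\,1_{\cG^c}\leq Cp^3e^{-p/2}\leq C.
\end{equation}
Using \eqref{eq:goodX}, \eqref{eq:goodU}, and Lemma \ref{lm:noise} on $\cG$, and \eqref{eq:crude} on $\cG^c$, we get
\[
\EE\sup_{t\geq1}\|\hat\X^{(t)}-\X\|_\F^2\leq Cd,\qquad
\EE\sup_{t\geq2}\|\sin\Theta(\hat U_k^{(t)},U_k)\|^2\leq\frac{Cp}{\lambda^2}.
\]
The first inequality is \eqref{eq:mainX}. The second gives \eqref{eq:mainU}, by Jensen's inequality and $r_k^{-1/q}\|\sin\Theta\|_q\leq\|\sin\Theta\|$. Finally, $\|\X\|_\F^2\geq r_k\lambda^2$ for each $k$, so
\[
\frac{d}{\|\X\|_\F^2}\leq\frac{p_1+p_2+p_3}{\lambda^2}\leq\frac{3C_0}{C_{gap}^2}\leq1,
\]
and \eqref{eq:mainR} follows from \eqref{eq:mainX}. \quad $\square$
\end{enumerate}

\appendix

\section{Proof of Technical Lemmas}

\subsection{Proof of Lemma \ref{lm:svd}}

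Write $Q=P_V^\perp$. We use twice that $x^2\leq2ax+b^2$, with $a,b\geq0$, implies $x\leq2a+b$.

Let $x=\|QA\|$, which we may assume positive. Choose a unit vector $u$ in the range of $Q$ with $\|u^\top A\|=x$. By \eqref{eq:eym} and $A=A\Pi$,
\[
\|E\|^2\geq\|u^\top(A+E)\|^2\geq x^2-2x\|E\Pi\|+\|u^\top E\|^2.
\]
Thus $x^2\leq2x\|E\Pi\|+\Delta(E)$, which proves \eqref{eq:spread}. Since $\Delta(E)\leq\|E\|^2$, the first bound in \eqref{eq:three} follows.

Let $y=\|QA\|_\F$. The columns of $QA$ lie in the span of some $W\in\OO_{m,r}$, so $|\langle QA,QE\rangle|=|\langle W^\top QA,W^\top E\rangle|\leq y\|E\|_{(r)}$. By \eqref{eq:eym} again,
\[
\|E\|_\F^2\geq\|Q(A+E)\|_\F^2\geq y^2-2y\|E\|_{(r)}+\|QE\|_\F^2.
\]
As $\|E\|_\F^2-\|QE\|_\F^2=\|V^\top E\|_\F^2\leq\|E\|_{(r)}^2$, we conclude that $y\leq3\|E\|_{(r)}$. \quad $\square$

\medskip
The two bounds in \eqref{eq:three} are known, with constant 2, from \cite[Theorem 2]{lhz}.

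\subsection{Proof of Lemma \ref{lm:noise}}

\paragraph{Bounds for $\eta$ and $\Delta$.}
We use the standard estimate for the extreme singular values of a Gaussian matrix \cite[Corollary 5.35]{vershynin}. If $G\in\RR^{m\times n}$ has independent $N(0,1)$ entries and $x\geq0$, then with probability at least $1-2e^{-x^2/2}$,
\[
\sqrt n-b\leq\|u^\top G\|\leq\sqrt n+b\quad\text{for all unit }u\in\RR^m,\qquad\text{where } b=\sqrt m+x.
\]
(For $m>n$ the lower bound is trivial.) On this event, factoring the difference of squares gives $\Delta(G)\leq4b(\sqrt n+b)$.

Take $x=\sqrt{2p}$ and $m=p_k$, so that $b\leq C\sqrt p$. For $G=Z_k$ we have $n\leq C_0^2p^2$, whence $\Delta(Z_k)\leq Cp^{3/2}$. The matrix $G=Z_k(U_{k+1}\otimes U_{k+2})$ also has independent $N(0,1)$ entries, with $n=r_{k+1}r_{k+2}\leq C_0^2p$, whence $\|G\|\leq C\sqrt p$. The six matrices together contribute at most $12e^{-p}$ to $\PP(\cG^c)$.

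\paragraph{Bounds for $\zeta$ and $\xi$.}
For a triple $s$ of positive integers, let $\xi_s$ be the maximum of
\[
f(\bS,V_1,V_2,V_3)=\langle\Z,\ \bS\times_1V_1\times_2V_2\times_3V_3\rangle
\]
over $\bS\in\RR^{s_1\times s_2\times s_3}$ with $\|\bS\|_\F\leq1$ and $V_k\in\RR^{p_k\times s_k}$ with $\|V_k\|\leq1$. These four unit balls have total dimension $N_s=s_1s_2s_3+\sum_kp_ks_k\geq p$.

The unit ball of any $n$-dimensional normed space has a $1/8$-net of at most $17^n$ points, as one sees by taking a maximal $1/8$-separated subset and comparing volumes. Fix such a net in each of the four balls. The function $f$ is linear in each argument. Moving the four arguments of a maximizer to their nets, one at a time, therefore changes $f$ by at most $4\cdot\xi_s/8$. So $\xi_s$ is at most twice the maximum of $f$ over the product of the nets. At each fixed point of this product, $f$ is a centered Gaussian variable with variance at most 1. A union bound gives
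\begin{equation}\label{eq:net}
\PP\big(\xi_s>6\sqrt{N_s}\big)\leq17^{N_s}e^{-9N_s/2}\leq e^{-N_s}\leq e^{-p}.
\end{equation}
For $s=(1,1,1)$ we have $\zeta=\xi_s$ and $N_s\leq Cp$. For $s=(r_1,r_2,r_3)$ we have $\xi\leq\xi_s$, and $N_s\leq Cd$ because $r_1r_2r_3\leq C_0^2p_1r_1$. These two cases contribute at most $2e^{-p}$ to $\PP(\cG^c)$. \quad $\square$

\end{document}
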